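# A short proof of the Burnashev–Tchamkerten theorem on estimating a first-passage time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burnashev and Tchamkerten determined, for every $p\ge1$, the asymptotically smallest $L^p$ error with which the first-passage time of a Gaussian random walk with drift can be estimated from noisy observations. They also showed that two explicit stopping rules attain it. We prove the whole theorem in about a page, using the triangle inequality and basic properties of Gaussian variables. The key observation is that a first-passage time is an approximate fixed point of a sublinear random function. The same lemma gives their companion theorem on delayed observations and the continuous-time versions of both theorems.

## 1. The theorem

Fix $s>0$, $\varepsilon>0$ and $p\ge1$. Let $N,V_1,W_1,V_2,W_2,\dots$ be independent standard Gaussian variables. For integers $t\ge0$ and a level $\ell>0$, put
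$$
X_t=st+\sum_{i=1}^tV_i,\qquad Y_t=X_t+\varepsilon\sum_{i=1}^tW_i,\qquad \tau=\min\{t\ge0:X_t\ge\ell\}.
$$
We observe $Y$ and wish to estimate $\tau$. An *estimator* is any measurable function of the entire sequence $Y$. It need not be a stopping time.

Fix $q\in(1/2,1)$, and let
$$
\hat X_t=st+\frac{Y_t-st}{1+\varepsilon^2},\qquad m=\frac{\ell}{s},\qquad u=\lfloor m-m^q\rfloor .
$$
For $m\ge1$, the sequential rule and the single-observation rule of [2] are
$$
\eta^\circledast=\min\{t\ge0:\hat X_t\ge\ell\},\qquad 
\eta^\star=u+\Big\lfloor\frac{(\ell-\hat X_u)_+}{s}\Big\rfloor .
$$
Both are stopping times of $Y$.

**Theorem 1** (Burnashev–Tchamkerten [2, Theorem 2]). *As $\ell\to\infty$, each of*
$$
\inf_{\text{estimators }\eta}\mathbb E|\eta-\tau|^p,\qquad \mathbb E|\eta^\circledast-\tau|^p,\qquad \mathbb E|\eta^\star-\tau|^p
$$
*equals*
$$
(1+o(1))\Big(\frac{\ell\,\varepsilon^2}{s^3(1+\varepsilon^2)}\Big)^{p/2}\,\mathbb E|N|^p .
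$$

## 2. Previous work and what is new

The problem of tracking a stopping time was introduced by Niesen and Tchamkerten [8]. For $p=1$, the lower bound and the optimality of $\eta^\circledast$ were proved in [1], using Wald's identity and Mogulskii's bound on overshoot moments [7]. The full theorem is from [2]. The related paper [3] obtains the asymptotic minimal risk over stopping times for other loss functions.

The only proof of the full Theorem 1 that I know is the one in [2]. It consists of three separate arguments, one for each quantity.

**What is new here is the proof.** We apply one pathwise lemma to both $X$ and $\hat X$, at the same deterministic time. The lemma does not distinguish between crossings before and after that time. Also, $X-\hat X$ is never evaluated at a random time. These two features remove the case distinctions and the auxiliary results of [2].

| Task | In [2] | Here |
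|---|---|---|
| Controlling $\tau$ | Exponential martingale, optional stopping, Chernoff bound, integration of tails | One convergent series, in Lemma 2 |
| Lower bound | Split on $\{\tau\le u\}$, Markov property, rare-event estimates | Inequality (6) |
| Rule $\eta^\circledast$ | Split on which walk crosses first, randomly indexed sums, strong Markov property, Mogulskii's theorem | Lemma 2 again |
| Rule $\eta^\star$ | Further splits and rare-event estimates | One pointwise inequality |

Section 3 is the complete proof. It uses no martingale, tail bound, overshoot bound, strong Markov property or limit theorem.

Several of the underlying ideas are known. The linear forecast $n+(\ell-X_n)/s$ of $\tau$ and the orthogonal decomposition of $X_n$ appear in the lower bounds of [1, 2]. Approximating a first-passage time by the walk at a fixed time is classical in renewal theory. It is usually justified by Anscombe's theorem, with separate uniform integrability theorems for the moments; see [5, Chapters 1 and 3] and [6]. A reduction to a fixed time for limit distributions is given in [4]. I therefore claim no novelty for the approximation in Lemma 2 itself. The point is that it has a direct proof of a few lines, and that all of Theorem 1 follows from it.

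## 3. Proof of Theorem 1

Write $\|Z\|=(\mathbb E|Z|^p)^{1/p}$. We use two elementary facts.

First, for real $x$ and $a,r>0$,
$$
(x-a)_+\le |x|^{r+1}/a^{r}. \tag{1}
$$
Indeed, the left side vanishes unless $x>a$, and then it is at most $x\le x(x/a)^r$.

Second, if $G$ is symmetric and independent of $A$, then
$$
\|A+G\|\ge\|G\|, \tag{2}
$$
because $2\|G\|\le\|A+G\|+\|A-G\|=2\|A+G\|$.

### The lemma

**Lemma 2.** *Let $(P_t)_{t\ge0}$ have i.i.d. centred Gaussian increments of variance at most $s^{-2}$. Let $n\ge2^{10}$ be an integer, and suppose that $P_0\ge0$ and $\|P_0-n\|\le c$. Then $T=\min\{t\ge0:P_t\le t\}$ satisfies*
$$
\|T-P_n\|\le Cn^{2/5},
$$
*where $C$ depends only on $p,s,c$.*

*Proof.* Put $\delta=n^{-1/10}\le\frac12$ and
$$
K=\sum_{t\ge0,\ t\ne n}\frac{|P_t-P_n|^5}{|t-n|^4}.
$$
Since $P_t-P_n$ is centred Gaussian with variance at most $|t-n|/s^2$, the triangle inequality gives
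$$
\|K\|\le2s^{-5}\|N^5\|\sum_{k\ge1}k^{-3/2}.
$$
This bound is finite and does not depend on $n$. By (1) with $r=4$ and $a=\delta|t-n|$,
$$
|P_t-P_n|\le\delta|t-n|+\delta^{-4}K\qquad\text{for all }t\ge0. \tag{3}
$$
In particular, $T$ is almost surely finite.

By the definition of $T$, and by $P_0\ge0$ in the case $T=0$,
$$
P_T\le T\le P_{(T-1)_+}+1 .
$$
Applying (3) at the times $T$ and $(T-1)_+$ gives
$$
|T-P_n|\le\delta|T-n|+\delta^{-4}K+\tfrac32. \tag{4}
$$
Now $\delta|T-n|\le\frac12|T-P_n|+\delta|P_n-n|$, so
$$
|T-P_n|\le2\delta|P_n-n|+2\delta^{-4}K+3. \tag{5}
$$
Take norms and use $\|P_n-n\|\le c+\sqrt n\,\|N\|/s$ and $\delta\sqrt n=\delta^{-4}=n^{2/5}$. ∎

### Deduction of the theorem

Let $n=\lfloor m\rfloor$ and $\kappa=\varepsilon\|N\|/\sqrt{s^3(1+\varepsilon^2)}$. We must show that the $p$-th roots of the three quantities in Theorem 1 are $\kappa\sqrt\ell+o(\sqrt\ell)$.

Consider the linear forecasts
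$$
P_t=t+\frac{\ell-X_t}{s},\qquad \hat P_t=t+\frac{\ell-\hat X_t}{s}.
$$
Both start at $m$ and have i.i.d. centred Gaussian increments, of variances $s^{-2}$ and $s^{-2}/(1+\varepsilon^2)$ respectively. Their times $T$ in Lemma 2 are exactly $\tau$ and $\eta^\circledast$. Hence
$$
\|\tau-P_n\|=O(\ell^{2/5}),\qquad \|\eta^\circledast-\hat P_n\|=O(\ell^{2/5}).
$$

The difference of the forecasts is
$$
G=\hat P_n-P_n=\frac{\varepsilon}{s(1+\varepsilon^2)}\sum_{i=1}^n(\varepsilon V_i-W_i).
$$
It is centred Gaussian, with $\|G\|=\kappa\sqrt{sn}=\kappa\sqrt\ell+O(1)$. It is jointly Gaussian with the variables $V_j+\varepsilon W_j$ and uncorrelated with each of them. So $G$ is independent of the entire sequence $Y$.

For any estimator $\eta$, write
$$
\eta-\tau=(\eta-\hat P_n)+G+(P_n-\tau).
$$
The first term is a function of $Y$. By (2) and the triangle inequality,
$$
\kappa\sqrt\ell-O(\ell^{2/5})\ \le\ \|\eta-\tau\|\ \le\ \kappa\sqrt\ell+\|\eta-\hat P_n\|+O(\ell^{2/5}), \tag{6}
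$$
with constants that do not depend on $\eta$. This proves the lower bound for all estimators and the optimality of $\eta^\circledast$.

It remains to check that $\|\eta^\star-\hat P_n\|=o(\sqrt\ell)$. We have $\eta^\star=\lfloor\max(u,\hat P_u)\rfloor$ and $u\le m-m^q$. So (1), with $r=1$ and $a=m^q$, gives
$$
|\eta^\star-\hat P_n|\le1+|\hat P_u-\hat P_n|+(u-\hat P_u)_+
\le1+|\hat P_u-\hat P_n|+\frac{(m-\hat P_u)^2}{m^q}.
$$
The variables $\hat P_u-\hat P_n$ and $m-\hat P_u$ are centred Gaussian, with variances $O(\ell^q)$ and $O(\ell)$. Therefore
$$
\|\eta^\star-\hat P_n\|=O(\ell^{q/2}+\ell^{1-q})=o(\sqrt\ell),
$$
because $1/2<q<1$. This completes the proof of Theorem 1. ∎

## 4. Delayed observations

Lemma 2 also proves the other positive-drift theorem of [2]. The observations are now $Y_t=X_{(t-d)_+}$, for an integer delay $d$. For $\ell\ge sd$, put
$$
\xi=\min\{t\ge0:X_t\ge\ell-sd\},\qquad 
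\eta_d=\xi+d=\min\{t\ge d:Y_t\ge\ell-sd\}.
$$
Since $s>0$, the time $\xi$ is almost surely finite.

In [2], the last minimum is printed over $t\ge0$. The two definitions agree when $\ell>sd$. When $\ell=sd$, the printed rule stops at time $0$ and is not optimal. The proof in [2] works with $\xi+d$, as we do.

**Theorem 3** ([2, Theorem 4], with an error term). *As $d\to\infty$, uniformly in $\ell\ge sd$, both $\|\eta_d-\tau\|$ and the infimum of $\|\eta-\tau\|$ over stopping times $\eta$ of $Y$ equal*
$$
\frac{\sqrt d}{s}\,\|N\|+O(d^{2/5}).
$$

*Proof.* Let $\mathcal F_t=\sigma(X_0,\dots,X_t)$.

*The overshoot.* Put $R=X_\xi-(\ell-sd)\ge0$. We claim that $\|R\|=O(1)$, uniformly in $\ell$ and $d$. If $\ell=sd$, then $R=0$.

Otherwise, fix $k\ge1$ and $x\ge0$, and condition on $\mathcal F_{k-1}$. On $\{\xi\ge k\}$ the gap $a=\ell-sd-X_{k-1}$ is positive. There, $\xi=k$ means $V_k\ge a-s$, while $\{\xi=k,\ R\ge s+x\}$ means $V_k\ge a+x$. The Gaussian density satisfies $\varphi(y+x)\le e^{-x^2/2}\varphi(y)$ for $y\ge0$, so
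$$
\mathbb P(N\ge a+x)\le e^{-x^2/2}\,\mathbb P(N\ge a)\le e^{-x^2/2}\,\mathbb P(N\ge a-s).
$$
Taking expectations and summing over $k$ gives $\mathbb P(R\ge s+x)\le e^{-x^2/2}$. This proves the claim.

*The risk of $\eta_d$.* By the strong Markov property, $M_t=X_{\xi+t}-X_\xi-st$ is a standard Gaussian random walk. Put
$$
P_t=(d-R/s)_+-M_t/s .
$$
Then $\tau-\xi=\min\{t\ge0:P_t\le t\}$, both sides being $0$ if $R\ge sd$. Also $|P_0-d|\le R/s$. Lemma 2 with $n=d$ therefore gives
$$
\|\eta_d-\tau-M_d/s\|=O(d^{2/5}). \tag{7}
$$
This proves the assertion about $\eta_d$, for every $p\ge1$.

*The lower bound.* Given a stopping time $\eta$ of $Y$, put
$$
b=\lceil d^{3/5}\rceil,\qquad \eta'=\min(\eta,\eta_d+b).
$$
By (1),
$$
|\eta'-\tau|\le|\eta-\tau|+(\tau-\eta_d-b)_+\le|\eta-\tau|+(\tau-\eta_d)^2/b .
$$
By (7) with $2p$ in place of $p$, the last term has norm $O(d/b)=O(d^{2/5})$. It thus suffices to bound $\|\eta'-\tau\|$ from below.

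The variable $\eta'$ is $\mathcal F_{\xi+b}$-measurable. Indeed, on $\{\xi+b\le t\}$ we may replace $\eta$ in its definition by $\min(\eta,t+d)$, which is $\mathcal F_t$-measurable.

Hence $A=\eta'-\eta_d+M_b/s$ is independent of the centred Gaussian variable $G=(M_d-M_b)/s$. By (7) and (2),
$$
\|\eta'-\tau\|\ge\|A+G\|-O(d^{2/5})\ge\frac{\sqrt{d-b}}{s}\,\|N\|-O(d^{2/5}).
$$
Finally, $\sqrt{d-b}=\sqrt d-O(d^{1/10})$. No constant depends on $\ell$ or $\eta$. ∎

## 5. Two complements

### Continuous time

It is stated in [2], with proofs omitted, that both theorems remain true when the sums of the $V_i$ and of the $W_i$ are replaced by independent standard Brownian motions. Our proofs need only one change.

In Lemma 2, let $P-P_0$ be a Brownian motion with variance parameter at most $s^{-2}$, and allow $n$ to be real. Put
$$
D_k=\sup_{t\ge0,\ |t-n|\le k}|P_t-P_n|,\qquad K=\sum_{k\ge1}\frac{D_k^5}{k^4}.
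$$
Brownian scaling and the reflection principle give $\|D_k^5\|=O(k^{5/2})$ uniformly in $n$. So again $\|K\|=O(1)$.

Apply (1) to $D_k$, with $k=\lfloor|t-n|\rfloor+1$, $a=\delta k$ and $r=4$. This gives (3) with an extra $\delta$ on the right. By continuity $P_T=T$, so (4) still holds and the lemma follows.

The deductions of Theorems 1 and 3 are unchanged, except that now $R=0$.

### A sharper remainder

The exponent $2/5$ comes from keeping the proof elementary. One maximal inequality improves it to $1/4$ in Lemma 2.

Let $Z$ be a centred Gaussian walk started at $0$, with step variance at most $s^{-2}$. Then $\exp\{2\delta s^2(Z_k-\delta k)\}$ is a nonnegative supermartingale started at $1$. By Ville's inequality, such a process ever exceeds $y$ with probability at most $1/y$.

Apply this to the four walks $\pm(P_{n\pm k}-P_n)$, the backward ones being run for $k\le n$. It follows that
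$$
K_\delta=\sup_{t\ge0}\big(|P_t-P_n|-\delta|t-n|\big)
\quad\text{satisfies}\quad
\mathbb P(K_\delta>x)\le4e^{-2\delta s^2x}.
$$
Thus $\|K_\delta\|=O(1/\delta)$. Inequalities (3)–(5) hold for every $\delta\in(0,\frac12]$ with $K_\delta$ in place of $\delta^{-4}K$. Choosing $\delta=n^{-1/4}$ gives $\|T-P_n\|=O(n^{1/4})$.

In the setting of Theorem 1, the argument of Section 3 then yields, for every $p\ge1$,
$$
\inf_{\text{estimators }\eta}\|\eta-\tau\|=\kappa\sqrt\ell+O(\ell^{1/4}),\qquad 
\|\eta^\circledast-\tau\|=\kappa\sqrt\ell+O(\ell^{1/4}).
$$

## References

The descriptions of [3] and [4] above are based on their abstracts. No result from the works below is used in the proofs.

1. M. V. Burnashev and A. Tchamkerten, Tracking a random walk first-passage time through noisy observations, *Ann. Appl. Probab.* 22(5) (2012), 1860–1879. arXiv:1005.0616.
2. M. V. Burnashev and A. Tchamkerten, Estimating a random walk first-passage time from noisy or delayed observations, *IEEE Trans. Inform. Theory* 58(7) (2012), 4230–4243. arXiv:1203.4810.
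3. M. V. Burnashev and A. Tchamkerten, Sequential estimation of a threshold crossing time for a Gaussian random walk through correlated observations, *Probl. Inf. Transm.* 48(2) (2012), 142–153.
4. M. V. Burnashev and G. K. Golubev, On limit distributions of the time of first passage over a high level, *Probl. Peredachi Inf.* 51(2) (2015), 67–85.
5. A. Gut, *Stopped Random Walks: Limit Theorems and Applications*, 2nd ed., Springer, 2009.
6. A. Iksanov, A. Marynych and M. Meiners, Moment convergence of first-passage times in renewal theory, arXiv:1208.3964.
7. A. A. Mogulskii, Absolute estimates for moments of certain boundary functionals, *Theory Probab. Appl.* 18(2) (1973).
8. U. Niesen and A. Tchamkerten, Tracking stopping times through noisy observations, *IEEE Trans. Inform. Theory* 55(1) (2009), 422–432.
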